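\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem*{theom}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}{Example}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\jf}{\mathfrak{j}}
\newcommand{\st}{\mathfrak{s}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Invariant subspaces and separate continuity]{Ky Fan's invariant subspace property for F-algebras: separate continuity and positive characters}
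\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lau and Zhang stated that an F-algebra is left amenable exactly when the jointly continuous representations of its semigroup of normal states have a finite dimensional invariant subspace property of Ky Fan type. We show that this fails in general, and we replace it by two theorems that need only separate continuity. First, a locally compact group is amenable if and only if its group algebra has the property for all separately continuous representations. This rests on a fixed point theorem for probability measures on an amenable group. Second, for representations that come from modules, we determine all F-algebras with the property. For preduals of Hopf von Neumann algebras, in particular for quantum group algebras, the criterion is left amenability. Two problems of Lau and Zhang on almost periodic functionals are answered in the negative.
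\end{abstract}

\maketitle

\section{Introduction}

The theorems of Pontrjagin, Krein and Naimark on operators preserving an indefinite form led Ky Fan \cite{Fan} to the following result.

\begin{theom}
Suppose that a left amenable semigroup acts by continuous linear operators on a separated locally convex space $E$ and leaves invariant a closed subspace $H$ of codimension $n$. Let $X\subset E$ meet every coset of $H$ in a compact convex set. If the family of $n$-dimensional subspaces lying in $X$ is nonempty and invariant, then one of its members is fixed by the semigroup.
\end{theom}

Lau and Wong \cite{LW} obtained a version for F-algebras, a class that contains group algebras, measure algebras and Fourier algebras. They needed an inverse equicontinuity hypothesis. Lau and Zhang \cite{LZ} dropped this hypothesis, together with the convexity, and called the resulting property $(F_n)$. It concerns jointly continuous representations of the semigroup $P_1(A)$ of positive elements of norm one in the F-algebra $A$. Their main theorem \cite[Theorem~4.1]{LZ} asserts that $(F_n)$ is equivalent to left amenability of $A$. They also asked how $(F_n)$ is related to its separately continuous version $(F_n')$ \cite[Problem~1]{LZ}.

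Our aim is to pass from joint to separate continuity. On the way the theorem itself has to be corrected: the left amenable algebra $\ell^1(\Zb_+)$ fails $(F_n)$ for every $n$. The error lies in the fixed point theorem \cite[Theorem~3.2]{LZ}, and it leaves the case of group algebras without proof as well. We prove that in this case more is true than was claimed (Theorems~\ref{fixed} and~\ref{main group}).

\begin{theom}
A locally compact group $G$ is amenable if and only if every separately continuous representation of $P_1(L^1(G))$ on a nonempty compact Hausdorff space has a fixed point, and if and only if $L^1(G)$ has $(F_n')$ for all $n$. The same holds for $M(G)$.
\end{theom}

In these properties the operators need not depend affinely on the element of $P_1(A)$. When they do, that is, when $E$ is an $A$-module, we obtain a complete answer for all F-algebras (Theorem~\ref{main module}): invariant subspaces always exist if and only if $A$ satisfies a weighted form of left amenability at each of its strictly positive characters. For preduals of Hopf von Neumann algebras this is ordinary left amenability. In general it is strictly stronger.

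Section~\ref{sec 2} fixes notation and lists the results that we quote. Section~\ref{sec 3} contains the counterexample to \cite[Theorem~3.2]{LZ} and the fixed point theorem for groups. In Section~\ref{sec 4} we prove the two invariant subspace theorems and treat special classes of algebras. In Section~\ref{sec 5} we return to the problems of \cite{LZ} and say what remains open.

The passage from invariant subspaces to fixed points (Lemma~\ref{sections}) follows \cite{Fan} and the proof of \cite[Theorem~4.1]{LZ}. The converse half of that theorem is correct, and Lemma~\ref{build} adapts its proof. For the Fourier algebra and jointly continuous actions the fixed point theorem is due to Lau \cite{Lau94}; see \cite[Remark~3.4]{LZ}. Statement numbers in \cite{LZ} refer to the arXiv version.

\section{Preliminaries}\label{sec 2}

An \emph{F-algebra} \cite{Lau83} is a Banach algebra $A$ whose dual is a $W^*$-algebra $\Mf$ with multiplicative identity functional $\e$. We write $A_h$ and $A_+$ for the hermitian and the positive part of $A$. Every $a\in A_h$ is $p-q$ with $p,q\in A_+$ and $\|a\|=\|p\|+\|q\|$. The set
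\[
S=P_1(A)=\{s\in A_+:\ \e(s)=1\}
\]
is a convex semigroup that spans $A$. It always carries the norm topology. By \cite[Theorems~4.1 and~4.6]{Lau83}, $A$ is \emph{left amenable} if and only if $S$ fixes a state of $\Mf$ under the left module action on $A^{**}$, and if and only if there is a net $(m_\al)\subset S$ with $\|sm_\al-m_\al\|\to0$ for all $s\in S$. For a locally compact group $G$, left amenability of $L^1(G)$, or of $M(G)$, is equivalent to amenability of $G$ \cite{Lau83}.

A multiplicative linear functional $\chi$ on $A$ will be called a \emph{strictly positive character} if $\chi(s)>0$ for all $s\in S$. Put
\[
\|a\|_\chi=\inf\{\chi(p)+\chi(q):\ p,q\in A_+,\ a=p-q\}\qquad(a\in A_h).
\]
This is a submultiplicative seminorm, $|\chi(a)|\le\|a\|_\chi\le\|a\|$, and $\|p\|_\chi=\chi(p)$ for $p\in A_+$. We say that $A$ is \emph{left amenable at $\chi$} if there is a net $(m_\al)\subset A_+$ such that
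\begin{equation}\label{at chi}
\chi(m_\al)=1,\qquad \|sm_\al-\chi(s)m_\al\|_\chi\to0\quad(s\in S).
\end{equation}
Reweighting by $\chi$ is the analogue of Doob's $h$-transform. For $\chi=\e$ we recover left amenability.

A \emph{representation} of $S$ on a set is a family of self-maps with $T_{st}=T_sT_t$. We often write $s\cdot y$ for $T_sy$. Compact spaces on which semigroups act are nonempty and Hausdorff. The following properties go back to Mitchell \cite{Mitchell}.
\begin{description}
\item[$(F_E)$] Each jointly continuous representation of $S$ on a compact space has a fixed point.
\item[$(F_s)$] Each separately continuous representation of $S$ on a compact space has a fixed point.
\end{description}

We shall use four classical facts.

\emph{Reiter's condition} \cite{Greenleaf}. If $G$ is amenable, there is a net of probability densities $v_i\in C_c(G)$ with $\|\delta_g*v_i-v_i\|_1\to0$ uniformly for $g$ in compact sets. Hence $\|c*v_i\|_1\to0$ for each $c\in M(G)$ with $c(G)=0$. Also $\la\lambda(g)\sqrt{v_i},\sqrt{v_i}\ra\to1$ uniformly on compact sets, where $\lambda$ is the left regular representation.

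\emph{Namioka's theorem} \cite{Namioka}. If $Z$ is completely metrizable, $K$ is compact, and a map $Z\times K\to\Rb^d$ is separately continuous, then there is a dense set $D\subset Z$ such that the map is jointly continuous at all points of $D\times K$.

\emph{Synthesis at a point} \cite[(4.11)]{Eymard}. A function in the Fourier algebra $A(G)$ that vanishes at a point is a norm limit of functions in $A(G)$ that vanish near that point. For the circle this is Wiener's theorem on $\ell^1(\Zb)$.

\emph{Lie algebras of closed subgroups.} If $W$ is a relatively closed subgroup of the invertible group of a real unital Banach algebra, then $\{x: e^{\tau x}\in W\text{ for all }\tau\in\Rb\}$ is a closed linear subspace, stable under commutators. This follows from the product formulas $e^{x+y}=\lim(e^{x/k}e^{y/k})^k$ and $e^{xy-yx}=\lim(e^{x/k}e^{y/k}e^{-x/k}e^{-y/k})^{k^2}$.

\section{Fixed point property}\label{sec 3}

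We begin with an obstruction that left amenability does not detect.

\begin{prop}\label{obstruction}
If $P_1(A)$ has $(F_E)$, then $\e$ is the only strictly positive character of $A$.
\end{prop}
\begin{proof}
Let $\chi\ne\e$ be strictly positive, and choose $s_0\in S$ with $\chi(s_0)<1$. Then
\[
\zeta(s)=\exp\big(\pi i\log\chi(s)/\log\chi(s_0)\big)
\]
is a continuous homomorphism of $S$ into the unit circle, and $\zeta(s_0)=-1$. The rotations by $\zeta(s)$ form a jointly continuous representation on the circle with no fixed point.
\end{proof}

\begin{exa}\label{ex N}
Let $A=\ell^1(\Zb_+)$, where $\Zb_+=\{0,1,2,\dots\}$. The uniform distributions on $\{0,\dots,N\}$ show that $A$ is left amenable. But $\chi(a)=\sum_k 2^{-k}a(k)$ is a strictly positive character, so $P_1(A)$ fails $(F_E)$. Thus \cite[Theorem~3.2]{LZ}, which asserts that left amenability implies $(F_E)$, is false. Its proof assumes that $s\mapsto\ell_sf=f(s\,\cdot)$ is uniformly continuous for the norm metric of $S$ whenever $f\in LUC(S)$. This map is only continuous. For $f=\zeta$ we have $\|\ell_{s_0m}\zeta-\ell_m\zeta\|=2$ for all $m\in S$, although $\inf_m\|s_0m-m\|=0$.
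\end{exa}

Without uniform continuity an approximate identity $sm\approx tm$ cannot be used directly. We shall use exact identities $pm=qm$ instead, and the next lemma lets us combine them. Given a separately continuous representation of $P_1(A)$ on a compact space $K$, extend it to the semigroup $A_+\setminus\{0\}$ by $p\cdot y=(p/\|p\|)\cdot y$. For $y\in K$ put
\[
N(y)=\{h\in A_h:\ p\cdot y=q\cdot y\text{ whenever }p,q\in A_+\setminus\{0\},\ p-q\in\Rb h\}.
\]
For fixed $h$ the set $\{y: h\in N(y)\}$ is closed.

\begin{lemma}\label{N}
$N(y)$ is a closed real subspace of $A_h$. If it contains $A_h\cap\ker\e$, then $s\cdot y$ does not depend on $s\in P_1(A)$, and so is a fixed point.
\end{lemma}
\begin{proof}
For $p,q\in A_+$ write $p\sim q$ if $(r+p)\cdot y=(r+q)\cdot y$ for all $r\in A_+\setminus\{0\}$. This equivalence relation is closed, and is compatible with sums and with positive scalars. We claim that $p\sim q$ if and only if $p-q\in N(y)$.

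One implication is clear. Let $p\sim q$, and let $p',q'\in A_+\setminus\{0\}$ satisfy $0\ne p'-q'\in\Rb(p-q)$. After scaling and possibly interchanging $p$ and $q$, we have $p'-q'=p-q$. Put $r_j=q'+\frac jk(p'-q')$ for $0\le j\le k$. For $j<k$,
\[
(r_j+q/k)\cdot y=(r_j+p/k)\cdot y=(r_{j+1}+q/k)\cdot y .
\]
Hence $(q'+q/k)\cdot y=(p'+q/k)\cdot y$, and $k\to\infty$ gives $q'\cdot y=p'\cdot y$. This proves the claim, which shows that $N(y)$ is a subspace.

If $h_k\in N(y)$ and $h_k\to p-q$, write $h_k=(p+p_k)-(q+q_k)$ with $p_k,q_k\to0$ in $A_+$. Then $p+p_k\sim q+q_k$, so $p\sim q$. Thus $N(y)$ is closed. The last assertion is immediate.
\end{proof}

\begin{prop}\label{Fourier}
For every locally compact group $G$, the semigroups $P_1(A(G))$ and $P_1(B(G))$ of the Fourier and Fourier--Stieltjes algebras have $(F_s)$.
\end{prop}
\begin{proof}
Let $P_1(A(G))$ act on $K$. Take $m_\al\in P_1(A(G))$ with supports shrinking to the identity, take $y_0\in K$, and let $y$ be a cluster point of $(m_\al\cdot y_0)$. If $p-q$ vanishes near the identity, then $pm_\al=qm_\al$ eventually, and so $p\cdot y=q\cdot y$. By synthesis, the hermitian functions vanishing near the identity are dense in $A(G)_h\cap\ker\e$. Lemma~\ref{N} gives a fixed point. Finally $P_1(A(G))$ is an ideal of $P_1(B(G))$, and a point fixed by an ideal is fixed by the whole semigroup.
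\end{proof}

For $L^1(G)$ no such net $(m_\al)$ is at hand. Each cyclic subgroup supplies exact identities, through Fej\'er kernels, and the difficulty is to make different cyclic subgroups work at the same point. We use amenability to pass from positive measures to a group of signed measures (Lemmas~\ref{dominate}--\ref{extend}). Unipotent elements of that group then carry us from a cyclic subgroup to all its conjugates (Lemma~\ref{Mautner}).

Convolution is written as juxtaposition, and $1$ is the unit of $M(G)$.

\begin{lemma}\label{dominate}
Let $G$ be amenable, let $F$ be a finite set of real measures $x\in M(G)$ with $x(G)\ge0$, and let $h\in L^1(G)_+$ and $\ep>0$. There are $u,b\in L^1(G)_+$ such that $\|b\|<\ep$ and
\[
x(e^u-1)+be^u\ge h\qquad(x\in F).
\]
\end{lemma}
\begin{proof}
Put $c_x=x-x(G)1$. It suffices to arrange that $|c_x(e^u-1)|+h\le be^u$. Fix $0<\eta\le\frac12$. By Reiter's condition there is a probability density $v\in C_c(G)$ with $\|c_xv\|<\eta$ for all $x\in F$. Replacing $v$ by $vv^*$, we may assume that $\lambda(v)$ is self-adjoint. Let $\tau\ge2$, $u=\tau v$ and $z=e^u$. Then
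\[
vz=\sum_{j\ge1}\frac j\tau\,\frac{\tau^j}{j!}v^j,\qquad z-1-vz=\sum_{j\ge1}\Big(1-\frac j\tau\Big)\frac{\tau^j}{j!}v^j .
\]
If $|j-\tau|\le\eta\tau$, then $|1-j/\tau|\le2\eta j/\tau$. Therefore
\begin{equation}\label{poisson}
|z-1-vz|\le2\eta\,vz+rv,\qquad r=\sum_{j\ge1,\ |j-\tau|>\eta\tau}\Big|1-\frac j\tau\Big|\frac{\tau^j}{j!}v^{j-1}.
\end{equation}
A Poisson variable with mean $\tau$ has variance $\tau$, and by Chernoff's bound it differs from $\tau$ by more than $\eta\tau$ with probability at most $2e^{-\eta^2\tau/3}$. So the Cauchy--Schwarz inequality gives
\[
\|r\|\le e^{\tau}\tau^{-1/2}\big(2e^{-\eta^2\tau/3}\big)^{1/2}\le e^{(1-\kappa)\tau},\qquad\kappa=\eta^2/6 .
\]

By Reiter's condition again, there is a unit vector $\xi\in L^2(G)$, nonnegative and compactly supported, with $\rho=\la\lambda(v)\xi,\xi\ra>1-\kappa$. The function $g\mapsto\la\lambda(g)\xi,\xi\ra$ has values in $[0,1]$ and compact support $C$. By the spectral theorem and Jensen's inequality,
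\[
z(C)\ge\la e^{\tau\lambda(v)}\xi,\xi\ra\ge e^{\rho\tau}.
\]
Given $k\in C_c(G)_+$, choose $k'\in C_c(G)_+$ with $k'\ge k\delta_{g^{-1}}$ for all $g\in C$. Then $k'$ is independent of $\tau$, and $k'z=\int k'\delta_g\,dz(g)\ge z(C)k$. Thus
\begin{equation}\label{harnack}
k\le e^{-\rho\tau}k'z .
\end{equation}

Choose $k\in C_c(G)_+$ and $h_1\in L^1(G)_+$ with $h\le k+h_1$ and $\|h_1\|<\eta$. Note that $h_1\le h_1z$. By \eqref{poisson}, and by \eqref{harnack} for $k$ and for $v$, we have $|c_x(z-1)|+h\le bz$ with
\[
b=h_1+e^{-\rho\tau}k'+\sum_{x\in F}\big(|c_xv|+2\eta|c_x|v+e^{-\rho\tau}|c_x|rv'\big)\in L^1(G)_+ .
\]
Since $\rho>1-\kappa$, we get $\limsup_{\tau\to\infty}\|b\|\le\eta+\eta\sum_x(1+2\|c_x\|)$. Take $\eta$ small and then $\tau$ large.
\end{proof}

\begin{remark}
A signed measure of positive mass cannot in general be made positive without a correction such as $b$. Suppose that $g_1,g_2$ generate a free semigroup in a discrete group, and let $\mu=\frac12(\delta_{g_1}+\delta_{g_2})$. If $z\in\ell^1(G)_+$ and $(\mu-\frac34)z\ge0$, then $(\frac34)^kz\le\mu^kz\le2^{-k}\|z\|_1$ for all $k$, so $z=0$. Obstructions of this kind are studied by Monod \cite{Monod}.
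\end{remark}

In the next three lemmas $G$ is amenable and $g\in G$ is fixed. Let $\af$ be the real convolution algebra $\ell^1(\Zb,\Rb)$, and put $\bar a=\sum_ka(k)\delta_{g^k}$ for $a\in\af$. We form the real unital Banach algebra
\[
\Bc=\af\oplus_1L^1(G,\Rb),\qquad(a+h)(a'+h')=aa'+(\bar ah'+h\bar a'+hh').
\]
With the coordinatewise order it is a Banach lattice, and $\Bc_+$ is closed under products. The map $x=a+h\mapsto\bar x=\bar a+h$ is a positive unital homomorphism into $M(G)$ that preserves norms on $\Bc_+$. There are two characters, $\e(x)=\bar x(G)$ and $\e_0(a+h)=\sum_ka(k)$. Let
\[
\Uc=\{w\in\Bc:\ w\text{ invertible},\ \e(w)>0,\ \e_0(w)>0\},\qquad\Uc_+=\Uc\cap\Bc_+ .
\]
The group $\Uc$ is open in $\Bc$. It contains all exponentials, and hence all $w$ with $\|w-1\|<1$.

Let $\jf$ be the ideal of those $c\in\af$ whose Fourier transform $\hat c$, a function on $[-\pi,\pi]$, vanishes near $0$. Its closure is $\af\cap\ker\e$. By a \emph{Fej\'er kernel} we mean an $m\in\af$ with $\hat m(\theta)=\max(0,1-|\theta|/r)$ for some $0<r<\pi$. Such an $m$ is positive, $\e(m)=1$, and $m\ge\gamma1$ with $\gamma=r/2\pi$. For $\delta>0$ the spectrum of $m+\delta$ is $[\delta,1+\delta]$, so $m+\delta\in\exp\af\subset\Uc$. Using a piecewise linear $\hat c$, one sees that for each finite $R\subset\jf$ there are $c\in\jf$ and a Fej\'er kernel $m$ with
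\begin{equation}\label{cm}
cm=0,\qquad cd=d\quad(d\in R).
\end{equation}

\begin{lemma}\label{positive}
Let $F\subset\Bc$ be a finite set on which $\e$ and $\e_0$ are nonnegative, and let $\ep>0$. There are $z\in\Uc_+$ and $b\in\Bc_+$ with $\|b\|<\ep$ and $(x+b)z\ge1$ for all $x\in F$.
\end{lemma}
\begin{proof}
Write $x=a_x+h_x$. Apply Lemma~\ref{dominate} to $G$, the measures $\bar x$ and the function $\sum_x|h_x|$. We get $u,b_1\in L^1(G)_+$ with $\|b_1\|<\ep/2$ and $(x+b_1)e^u\ge a_x$. Apply it to $\Zb$, the elements $a_x$ and the function $1+\sum_x|a_x|$. We get $u_0,b_0\in\af_+$ with $\|b_0\|<\ep/2$ and $(a_x+b_0)e^{u_0}\ge1$. As $b_0e^u\ge b_0$, we may take $b=b_0+b_1$ and $z=e^ue^{u_0}$.
\end{proof}

\begin{lemma}\label{extend}
Suppose that $\Bc_+\setminus\{0\}$ acts separately continuously on a compact space $K$, and let $f:K\to\Rb^d$ be continuous. There is a nonempty set $Y$ of functions $\Uc\to\Rb^d$, compact in the pointwise topology, with the following properties.
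\begin{enumerate}
\item The formula $(w\psi)(v)=\psi(vw)$ defines a jointly continuous action of $\Uc$ on $Y$.
\item For all $\psi\in Y$ and $t\in\Uc$ there is $y\in K$ with $\psi(st)=f(s\cdot y)$ for all $s\in\Uc_+$.
\item For each $\psi\in Y$ and each Fej\'er kernel $m$, the limit $m\psi=\lim_{w\to m,\,w\in\Uc}w\psi$ exists in $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\in\Uc_+$ let
\[
\omega_s(\delta)=\sup\{|f(ps\cdot y)-f(s\cdot y)|:\ y\in K,\ p\in\Uc_+,\ \|p-1\|\le\delta\}.
\]
The space $\Uc_+$ is open in $\Bc_+$, hence completely metrizable. By Namioka's theorem and the compactness of $K$, the set $D$ of those $s$ with $\lim_{\delta\to0}\omega_s(\delta)=0$ is dense in $\Uc_+$. Fix $s_0\in D$. Let $Y$ consist of all $\psi:\Uc\to f(K)$ that satisfy the condition in (2) and
\begin{equation}\label{modulus}
|\psi(vw)-\psi(w)|\le2\omega_{s_0}(4\delta)\qquad(v,w\in\Uc,\ \|v-1\|<\delta\le\tfrac12).
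\end{equation}
Both conditions are preserved by right translations and by pointwise limits; for (2) one takes a cluster point of the corresponding points $y$. So $Y$ is compact and invariant. By \eqref{modulus} it is equicontinuous, which gives (1).

We show that $Y\neq\emptyset$. By Lemma~\ref{positive} there are nets $z_\al\in\Uc_+$ and $b_\al\to0$ such that, for each $w\in\Uc$, eventually $(w+b_\al)z_\al\ge1$. Fix $y_0\in K$ and an ultrafilter containing all tails of the index set. Put
\[
y_\al(w)=\big((w+b_\al)z_\al\big)\cdot y_0,\qquad y(w)=\lim_\al y_\al(w),
\]
the limit being taken along the ultrafilter. We claim that if $s_1,s_2\in D$, $w_1,w_2\in\Uc$ and $\|s_1w_1(s_2w_2)^{-1}-1\|<\delta\le\frac12$, then
\begin{equation}\label{compare}
|f(s_1\cdot y(w_1))-f(s_2\cdot y(w_2))|\le\omega_{s_1}(4\delta)+\omega_{s_2}(4\delta).
\end{equation}
Indeed, for large $\al$ we have $s_1(w_1+b_\al)=(1+x)s_2(w_2+b_\al)$ with some $x\in\Bc$ of norm less than $\delta$. Let $p=(1-|x|)^{-1}=\sum_j|x|^j$ and $p'=p(1+x)$. Then $p'\ge p(1-|x|)=1$. So $p$ and $p'$ belong to $\Uc_+$, and both are within $4\delta$ of $1$. From $ps_1(w_1+b_\al)=p's_2(w_2+b_\al)$ we obtain
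\[
ps_1\cdot y_\al(w_1)=p's_2\cdot y_\al(w_2).
\]
This gives \eqref{compare} with $y_\al$ in place of $y$, and the claim follows in the limit.

Define $\psi_0(w)=f(s_0\cdot y(s_0^{-1}w))$. Taking $s_1=s_2=s_0$ in \eqref{compare} shows that $\psi_0$ satisfies \eqref{modulus}. Taking $s_1=s$, $w_1=t$, $s_2=s_0$, $w_2=s_0^{-1}st$ and $\delta\to0$ shows that $\psi_0(st)=f(s\cdot y(t))$ for $s\in D$. Both sides are continuous in $s$, so this holds for all $s\in\Uc_+$. Thus $\psi_0\in Y$.

To prove (3), let $m\ge\gamma1$ be a Fej\'er kernel, and let $\Omega$ be the set of $v\in\Uc$ such that $vmz\ge1$ for some $z\in\Uc$. Given $v\in\Uc$, Lemma~\ref{positive} provides $z\in\Uc_+$ and an arbitrarily small $b\ge0$ with
\[
(v+b/\gamma)mz\ge(vm+b)z\ge1 .
\]
So $\Omega$ is dense in $\Uc$. Now let $v\in\Omega$, $s=vmz\ge1$ and $\psi\in Y$, and choose $y$ as in (2) for $t=z^{-1}$. If $w_k\in\Uc$ and $w_k\to m$, then $vw_kz=s+x_k$ with $x_k\to0$. For large $k$ put $p_k=(1-|x_k|)^{-1}$ and $s_k=p_kvw_kz$. Then $s_k\ge p_k(1-|x_k|)=1$. Hence $s_k\in\Uc_+$, $s_k\to s$, and
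\[
\psi(p_kvw_k)=\psi(s_kz^{-1})=f(s_k\cdot y)\to f(s\cdot y).
\]
Since $p_k\to1$, \eqref{modulus} gives $(w_k\psi)(v)\to f(s\cdot y)$. So any two cluster points of $w\psi$, as $w\to m$, agree on $\Omega$. Being continuous, they are equal. Since $Y$ is compact, the limit exists.
\end{proof}

The next argument is in the spirit of Mautner's lemma \cite{Mautner}: we enlarge a stabilizer by conjugating it with elements that tend to infinity. Let $J$ be the closed two-sided ideal of $\Bc$ generated by $\jf$.

\begin{lemma}\label{Mautner}
Let $\Uc$ act jointly continuously on a compact space $Y$, and suppose that the limits in Lemma~\ref{extend}(3) exist. Then some point of $Y$ is fixed by $e^x$ for every $x\in J$.
\end{lemma}
\begin{proof}
For $\psi\in Y$ let $\st(\psi)=\{x\in\Bc: e^{\tau x}\psi=\psi\text{ for all }\tau\in\Rb\}$. This is a closed Lie algebra, $\st(w\psi)=w\st(\psi)w^{-1}$, and the set $\{(\psi,x):x\in\st(\psi)\}$ is closed in $Y\times\Bc$. If $m$ is a Fej\'er kernel, $cm=0$ and $b\in\Bc$, then $e^{bc}w\to m$ as $w\to m$. Hence
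\begin{equation}\label{ann}
cm=0\ \Longrightarrow\ \Bc c\subset\st(m\psi).
\end{equation}
For $R\subset\jf$ and $F\subset\Bc$ consider the closed set
\[
Y(R,F)=\{\psi\in Y:\ \Bc dx\subset\st(\psi)\text{ for all }d\in R,\ x\in F\}.
\]
We must show that $Y(\jf,\Bc)\ne\emptyset$. By \eqref{cm}, \eqref{ann} and compactness, $Y(\jf,\{1\})\ne\emptyset$. By induction and compactness it is now enough to prove the following. Suppose that $F$ is finite, $1\in F$ and $\psi\in Y(\jf,F)$. Then $Y(R,F')\ne\emptyset$ whenever $F'=F\cup\{x_0\}$ and $R\subset\jf$ is finite.

Choose $c$ and $m$ as in \eqref{cm}, and recall that $\af$ is commutative. Since $1\in F$ and $m-1$ is in the closure of $\jf$, we have $\Bc(m-1)\subset\st(\psi)$. Writing $cxm=cx+cx(m-1)$, we see that $\st(\psi)$ contains $\Bc cxm$ for all $x\in F$. It also contains $\Bc c$. The element $\nu=cx_0m$ has square zero, so $w_j=1+j\nu\in\Uc$ has inverse $1-j\nu$. We have
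\[
cxm\,w_j^{-1}=cxm,\qquad c\,w_j^{-1}=c-jc^2x_0m .
\]
Therefore $\st(w_j\psi)$ contains $\Bc cxm$ for $x\in F$, and $\Bc(c^2x_0m-c/j)$. Let $\psi_1$ be a cluster point of $w_j\psi$ as $j\to\infty$. Since $d=dc=dc^2$ for $d\in R$, we obtain
\begin{equation}\label{psi1}
\Bc dxm\subset\st(\psi_1)\qquad(d\in R,\ x\in F').
\end{equation}

We show that $\psi_2=m\psi_1$ lies in $Y(R,F')$. Let $k=dx$ with $d\in R$ and $x\in F'$. Then $ck=k$ and $mk=0$. For $\tau\in\Rb$ put $\nu'=(e^{\tau k}-1)m$. Then $m\nu'=0$, so $\nu'$ has square zero. By \eqref{psi1}, $\nu'\in\Bc km\subset\st(\psi_1)$. Hence $1+\nu'/\delta$ fixes $\psi_1$ for each $\delta>0$. Moreover
\[
v_\delta:=e^{-\tau k}(m+\delta)(1+\nu'/\delta)=e^{-\tau k}(e^{\tau k}m+\delta)=m+\delta e^{-\tau k}
\]
belongs to $\Uc$ and tends to $m$ as $\delta\to0$. Passing to the limit in $v_\delta\psi_1=e^{-\tau k}(m+\delta)\psi_1$ gives $\psi_2=e^{-\tau k}\psi_2$. So $k\in\st(\psi_2)$. By \eqref{ann} also $\Bc c\subset\st(\psi_2)$. Consequently, for every $b\in\Bc$,
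\[
bk=\big((bc)k-k(bc)\big)+kbc\in\st(\psi_2).\qedhere
\]
\end{proof}

\begin{thm}\label{fixed}
Let $G$ be a locally compact group, and let $A$ be $L^1(G)$ or $M(G)$. The following are equivalent.
\begin{enumerate}
\item $G$ is amenable.
\item $P_1(A)$ has $(F_s)$.
\item $P_1(A)$ has $(F_E)$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (2) implies (3). The action of $P_1(A)$ on the state space of $A^*$ is jointly continuous, so (3) implies that $A$ is left amenable, which gives (1). Assume (1), and let $(e_i)\subset P_1(L^1(G))$ be a two-sided approximate identity.

Let $P_1(M(G))$ act separately continuously on a compact space $K$. By Zorn's lemma we may assume that $K$ has no proper nonempty closed invariant subset. The spaces $N(y)$ will refer to the restricted action of $P_1(L^1(G))$. For $g\in G$ let $I_g$ be the closed real span of
\[
\{h(\delta_{tgt^{-1}}-1):\ h\in L^1(G,\Rb),\ t\in G\},
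\]
and let $K_g=\{y\in K: I_g\subset N(y)\}$. The set $K_g$ is closed. The space $I_g$ is stable under right translations, hence under right convolution by any $\mu\in P_1(M(G))$. So if $y\in K_g$, and $p,q$ are nonzero and positive with $p-q\in I_g$, then $p\mu\cdot y=q\mu\cdot y$. Thus $K_g$ is invariant.

We claim that $K_g\ne\emptyset$. Form $\Bc$ and $J$ for this $g$, and let $\Bc_+\setminus\{0\}$ act on $K$ through $x\mapsto\bar x$. Given a continuous $f:K\to\Rb^d$, take $Y$ from Lemma~\ref{extend} and a point $\psi\in Y$ from Lemma~\ref{Mautner}. Let $p,q\in L^1(G)_+\subset\Bc$ with $p-q\in J$. Then
\[
e^{-q}e^p=\lim_ke^{-q}\big(e^{q/k}e^{(p-q)/k}\big)^k .
\]
The $k$-th term is a product of $k$ conjugates of $e^{(p-q)/k}$, and these lie in $\exp J$. Hence $e^p\psi=e^q\psi$, and so $\psi(e^p)=\psi(e^q)$. By Lemma~\ref{extend}(2) with $t=1$, there is $y\in K$ such that $f(e^p\cdot y)=f(e^q\cdot y)$ for all these pairs. Since $d$ and $f$ are arbitrary, compactness yields one $y\in K$ with
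\begin{equation}\label{exp}
e^p\cdot y=e^q\cdot y\qquad(p,q\in L^1(G)_+,\ p-q\in J).
\end{equation}

Fix $t\in G$, and write $a^t=\delta_t\bar a\delta_{t^{-1}}$ for $a\in\af$. Let $a\in\af_+$. The functions $p_i=e_ia^te_i$ and $q_i=\e(a)e_i^2$ satisfy
\[
p_i-q_i=(e_i\delta_t)(a-\e(a)1)(\delta_{t^{-1}}e_i)\in J .
\]
The net $(p_i)$ is bounded and $hp_i\to ha^t$ for each $h\in L^1(G)$. Hence $se^{p_i}\to se^{a^t}$ in norm for $s\in L^1(G)$. Likewise $se^{q_i}\to e^{\e(a)}s$. So \eqref{exp} gives
\[
se^{a^t}\cdot y=s\cdot y\qquad(s\in L^1(G)_+\setminus\{0\},\ a\in\af_+).
\]
For a Fej\'er kernel $m$ and $\delta>0$, write $m+\delta=e^{a_1-a_2}$ with $a_1,a_2\in\af_+$. Then
\[
s(m+\delta)^t\cdot y=s(m+\delta)^te^{a_2^t}\cdot y=se^{a_1^t}\cdot y=s\cdot y .
\]
Letting $\delta\to0$, we get $sm^t\cdot y=s\cdot y$. Now let $c\in\jf$ and $h\in L^1(G,\Rb)$, and choose $m$ with $cm=0$. If $p,q\in L^1(G)_+\setminus\{0\}$ and $p-q\in\Rb hc^t$, then $pm^t=qm^t$, and so $p\cdot y=q\cdot y$. Thus $hc^t\in N(y)$. Since $N(y)$ is a closed subspace and $\jf$ is dense in $\af\cap\ker\e$, it follows that $I_g\subset N(y)$. This proves the claim.

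By minimality, $K_g=K$ for every $g$. Take any $y\in K$, and let $h\in L^1(G,\Rb)$ have integral zero. Then
\[
e_ih=\int_Gh(g)\,e_i(\delta_g-1)\,dg\in N(y),
\]
and so $h\in N(y)$. By Lemma~\ref{N}, $s\cdot y$ is independent of $s\in P_1(L^1(G))$. As $P_1(L^1(G))$ is an ideal of $P_1(M(G))$, this point is fixed by $P_1(M(G))$.

Finally let $S=P_1(L^1(G))$ act separately continuously on a compact space $K$. Define a continuous map $\iota:K\to K^S$ by $\iota(y)(s)=s\cdot y$. Fix $y_0\in K$, and let $K'=\iota(\overline{S\cdot y_0})$. The semigroup $P_1(M(G))$ acts on $K^S$ by the continuous maps $(\mu\cdot\varphi)(s)=\varphi(s\mu)$. Since $\mu\cdot\iota(t\cdot y_0)=\iota(\mu t\cdot y_0)$ for $t\in S$, the compact set $K'$ is invariant. The action on $K'$ is separately continuous, so it has a fixed point $\iota(y)$. For $t\in S$ we then have $t\cdot y=\lim_ie_it\cdot y=\lim_ie_i\cdot y$. So $t\cdot y$ is independent of $t$, and is a fixed point of $S$.
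\end{proof}

\section{Finite dimensional invariant subspaces}\label{sec 4}

Let $A$ be an F-algebra, $S=P_1(A)$ and $n\ge1$. An \emph{$n$-system} consists of:
\begin{itemize}
\item a representation of $S$ by linear maps $T_s$ on a separated complex locally convex space $E$, with $s\mapsto T_sx$ continuous for each $x\in E$;
\item a closed subspace $H$ of codimension $n$ with $T_sH\subset H$ for all $s$;
\item a set $X\subset E$ that meets each coset of $H$ in a compact set, such that the family $\Lc_n(X)$ of $n$-dimensional subspaces lying in $X$ is nonempty and is mapped into itself by every $T_s$.
\end{itemize}
An \emph{invariant subspace} of the system is an $L\in\Lc_n(X)$ with $T_sL=L$ for all $s$.

Following \cite{LZ}, we require continuity only on compact sets. The system is \emph{jointly continuous} if $T_{s_\al}x_\al\to T_sx$ whenever $s_\al\to s$, $x_\al\to x$, and all $x_\al$ and $T_{s_\al}x_\al$ lie in one compact set. It is \emph{separately continuous} if this holds for constant nets $s_\al=s$; for instance, if each $T_s$ is continuous on compact sets. The two properties of $A$ under study are these.
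\begin{description}
\item[$(F_n)$] Every jointly continuous $n$-system has an invariant subspace.
\item[$(F_n')$] Every separately continuous $n$-system has an invariant subspace.
\end{description}
Clearly $(F_n')$ implies $(F_n)$. We call a system \emph{convex} if all the sets $(x+H)\cap X$ are convex. We call it a \emph{module system} if $s\mapsto T_s$ is affine or, equivalently, extends to an algebra homomorphism $a\mapsto T_a$ on $A$.

Given an $n$-system, let $q:E\to V=E/H$ be the quotient map, and let $\pi(s)$ be the map on $V$ induced by $T_s$. Let $\Kc$ be the set of linear maps $\sigma:V\to E$ with $q\sigma=\mathrm{id}$ and $\sigma(V)\subset X$, with the pointwise topology.

\begin{lemma}\label{sections}
The space $\Kc$ is nonempty and compact, each $\pi(s)$ is invertible, and $\theta_s\sigma=T_s\sigma\pi(s)^{-1}$ defines a representation of $S$ on $\Kc$. It is separately (jointly) continuous if the system is. The range of any fixed point is an invariant subspace.
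\end{lemma}
\begin{proof}
The compact set $H\cap X$ contains no line, so $q$ maps each $L\in\Lc_n(X)$ bijectively onto $V$. Hence $\sigma\mapsto\sigma(V)$ is a bijection of $\Kc$ onto $\Lc_n(X)$, and $\pi(s)V=q(T_sL)=V$. Under this bijection $\theta_s$ corresponds to $L\mapsto T_sL$. The set $\Kc$ is closed in the compact product $\prod_{v\in V}(X\cap q^{-1}(v))$.

The map $s\mapsto\pi(s)^{-1}$ is continuous. Expanding $\pi(s)^{-1}v$ in a basis of $V$ shows that $s\mapsto\theta_s\sigma$ is continuous. Let $s_\al\to s$, $\sigma_\al\to\sigma$ and $v\in V$, and let $W$ be a compact neighbourhood of $\pi(s)^{-1}v$ containing $v$. The points $x_\al=\sigma_\al(\pi(s_\al)^{-1}v)$ converge to $\sigma(\pi(s)^{-1}v)$. Eventually both $x_\al$ and $T_{s_\al}x_\al=(\theta_{s_\al}\sigma_\al)(v)$ lie in the compact set $\{\sigma'(w):\sigma'\in\Kc,\ w\in W\}$. The remaining continuity assertions now follow from the definitions.
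\end{proof}

\begin{lemma}\label{build}
Let $T$ be a linear representation of $S$ on $E$ with continuous orbit maps. Let $\phi\in E^*$, and let $Q\subset\phi^{-1}(1)$ be nonempty and compact. Suppose that $\phi T_s=\chi(s)\phi$ and $T_sQ\subset\chi(s)Q$ with nonzero scalars $\chi(s)$. Then the maps $T_s\oplus\mathrm{id}$ on $E\oplus\Cbb^{n-1}$, with
\[
H=\ker\phi\oplus\{0\},\qquad X=\Cbb Q\times\Cbb^{n-1},
\]
form an $n$-system. It has an invariant subspace if and only if some $x\in Q$ satisfies $T_sx=\chi(s)x$ for all $s$.
\end{lemma}
\begin{proof}
The cosets of $H$ meet $X$ in the compact sets $zQ\times\{c\}$, where $z\in\Cbb$ and $c\in\Cbb^{n-1}$. A member of $\Lc_n(X)$ meets every coset. Taking $z=0$ shows that it contains $\{0\}\oplus\Cbb^{n-1}$. So $\Lc_n(X)$ consists of the spaces $\Cbb x\oplus\Cbb^{n-1}$ with $x\in Q$, and both assertions follow.
\end{proof}

This system is convex if $Q$ is convex. It inherits from $T$ either kind of continuity, and also affine dependence on $s$.

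\begin{prop}\label{equiv}
For every F-algebra $A$ and every $n$, property $(F_n')$ is equivalent to $(F_s)$ for $P_1(A)$, and $(F_n)$ is equivalent to $(F_E)$ for $P_1(A)$.
\end{prop}
\begin{proof}
The fixed point properties are sufficient by Lemma~\ref{sections}. Conversely, let $S$ act separately continuously on a compact space $K$. Let $E$ be the span of the point masses in $C(K)^*$, with the weak* topology, and put $T_s\delta_y=\delta_{s\cdot y}$. This linear representation is separately continuous. If the action on $K$ is jointly continuous, then $s\mapsto f(s\,\cdot)$ is norm continuous for each $f\in C(K)$. Since compact subsets of $E$ are norm bounded, $T$ is then jointly continuous on compact sets. Apply Lemma~\ref{build} with $Q=\{\delta_y:y\in K\}$, $\chi=1$, and $\phi$ the total mass.
\end{proof}

In particular, by Example~\ref{ex N}, the left amenable algebra $\ell^1(\Zb_+)$ fails $(F_n)$ for every $n$, contrary to \cite[Theorem~4.1]{LZ}. For $n=1$ an explicit system is $T_s(z,w)=(z,\zeta(s)w)$ on $\Cbb^2$, with $H=\{z=0\}$ and $X=\{|z|=|w|\}$.

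Proposition~\ref{equiv}, Theorem~\ref{fixed} and Proposition~\ref{Fourier} together give our first main result.

\begin{thm}\label{main group}
Let $G$ be a locally compact group. If $G$ is amenable, then $L^1(G)$ and $M(G)$ have $(F_n')$ for all $n$. If one of these algebras has $(F_n)$ for some $n$, then $G$ is amenable. The algebras $A(G)$ and $B(G)$ have $(F_n')$ for all $n$ and all $G$.
\end{thm}

We turn to module systems over an arbitrary F-algebra. The action on $E/H$ then has a special form.

\begin{lemma}\label{triangular}
Let $\pi$ be a representation of the algebra $A$ on a finite dimensional complex space, with $\pi(s)$ invertible for all $s\in S$. Then $\pi$ is upper triangular in some basis, and its diagonal entries are strictly positive characters.
\end{lemma}
\begin{proof}
Let $z\neq0$ be an eigenvalue of $\pi(s)$. If $z$ is not positive, the powers of $z/|z|$ either form a nontrivial finite group or are dense in the circle. In both cases some convex combination $\sum_{j\ge1}t_jz^j$ vanishes. Then $\pi(\sum t_js^j)$ is singular, which is excluded. So all eigenvalues of each $\pi(s)$ are positive.

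Passing to the factors of a composition series, it remains to rule out an irreducible $\pi$ of dimension $d\ge2$. By Burnside's theorem there would be $s_1,\dots,s_N\in S$ whose images span $M_d(\Cbb)$. The discriminant of the characteristic polynomial of $\sum t_j\pi(s_j)$ is a nonzero polynomial in $(t_j)$, so it is nonzero at a point with all $t_j>0$. Thus $\pi(a)$ has $d$ distinct positive eigenvalues for some $a\in A_+$. If $\rho$ is the largest, then $(\pi(a)/\rho)^k$ converges to a rank one matrix $uw$, with $u$ a column and $w$ a row.

The closure $C$ of $\pi(A_+)$ is stable under sums and products, contains $uw$, and consists of matrices with nonnegative determinant. Since $C$ spans $M_d(\Cbb)$, there are $x_j,y_j\in C$ such that the columns $x_1u,\dots,x_du$ are independent, and so are the rows $wy_1,\dots,wy_d$. Then $\sum_jx_juwy_j\in C$ is invertible. Interchanging $y_1$ and $y_2$ gives an element of $C$ with the opposite determinant, a contradiction.
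\end{proof}

\begin{thm}\label{main module}
For an F-algebra $A$ the following are equivalent.
\begin{enumerate}
\item $A$ is left amenable at every strictly positive character.
\item For all $n$, every separately continuous module $n$-system has an invariant subspace.
\item For some $n$, every convex, jointly continuous module $n$-system has an invariant subspace.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1), and consider a system as in (2). By Lemmas~\ref{sections} and~\ref{triangular}, $V$ has a basis $v_1,\dots,v_n$ in which $\pi$ is upper triangular. Let $V_k$ be the span of $v_1,\dots,v_k$, and let
\[
\Kc_k=\{\sigma\in\Kc:\ \theta_s\sigma=\sigma\text{ on }V_k\text{ for all }s\in S\}.
\]
These sets are closed and invariant, and $\Kc_0=\Kc$. We show by induction that they are nonempty. The case $k=n$ gives (2).

Let $\sigma\in\Kc_{k-1}$, and let $\chi$ be the $k$-th diagonal entry of $\pi$. Define a linear map $\Delta:A\to E$ by $\Delta(a)=T_a\sigma(v_k)-\sigma(\pi(a)v_k)$. For $p\in A_+\setminus\{0\}$ write $\theta_p=\theta_{p/\|p\|}$. Then
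\[
\theta_p\sigma-\sigma=(T_p\sigma-\sigma\pi(p))\,\pi(p)^{-1}.
\]
The first factor on the right vanishes on $V_{k-1}$, and $\pi(p)^{-1}v_k\in\chi(p)^{-1}v_k+V_{k-1}$. Hence
\begin{equation}\label{cocycle}
(\theta_p\sigma)(v_k)=\sigma(v_k)+\Delta(p)/\chi(p).
\end{equation}
The left side stays in a compact set. So for each continuous seminorm $\beta$ on $E$ there is $M$ with $\beta(\Delta(p))\le M\chi(p)$ on $A_+$. It follows that
\begin{equation}\label{bound}
\beta(\Delta(a))\le M\|a\|_\chi\qquad(a\in A_h).
\end{equation}
Take $(m_\al)$ as in \eqref{at chi}. Passing to a subnet, let $\theta_{m_\al}\sigma\to\sigma'\in\Kc_{k-1}$. For $s\in S$, the continuity of $\theta_s$ together with \eqref{cocycle} and \eqref{bound} gives
\[
(\theta_s\sigma')(v_k)-\sigma'(v_k)=\lim_\al\Delta\big(sm_\al/\chi(s)-m_\al\big)=0 .
\]
Thus $\sigma'\in\Kc_k$.

Clearly (2) implies (3). Assume (3), and let $\chi$ be a strictly positive character. Let $Z$ be the real Banach space dual to $(A_h,\|\cdot\|_\chi)$, and let $E$ be the complexification of $Z^*$ with the weak* topology. For $a\in A_h$ let $T_a$ be the second adjoint of left multiplication by $a$, extended to $E$. It is weak* continuous, and its norm on $Z^*$ is at most $\|a\|$. As compact subsets of $E$ are norm bounded, the representation of $S$ is jointly continuous on compact sets. Let $\phi$ be evaluation at $\chi\in Z$, and let $Q$ be the weak* closure of the image of
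\[
C=\{m\in A_+:\chi(m)=1\}.
\]
Then $Q$ is compact and convex, and the hypotheses of Lemma~\ref{build} hold. By (3) there is $x\in Q$ with $T_sx=\chi(s)x$ for all $s$. We finish with Day's convexity argument \cite{Day}. For $s_1,\dots,s_l\in S$, the convex set
\[
\{(s_jm-\chi(s_j)m)_{j\le l}:\ m\in C\}\subset(A_h,\|\cdot\|_\chi)^l
\]
has $0$ in its weak closure, hence in its closure. This gives \eqref{at chi}.
\end{proof}

For the most important classes condition (1) simplifies. Recall that the predual of a Hopf von Neumann algebra $(\Mf,\Gamma)$ is an F-algebra under $\la ab,x\ra=\la a\otimes b,\Gamma(x)\ra$. Here $\Gamma:\Mf\to\Mf\bar\otimes\Mf$ is a coassociative normal unital $*$-homomorphism.

\begin{cor}\label{Hopf}
The conditions of Theorem~\ref{main module} hold for every commutative F-algebra. For the predual $A$ of a Hopf von Neumann algebra, in particular for the algebra $L^1(\Gb)$ of a locally compact quantum group, they hold if and only if $A$ is left amenable.
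\end{cor}
\begin{proof}
Let $\chi$ be a strictly positive character. If $A$ is commutative and $s_1,\dots,s_l\in S$, put $m=\prod_j\frac1N\sum_{k=1}^N(s_j/\chi(s_j))^k$. Then $\chi(m)=1$ and $\|s_jm-\chi(s_j)m\|_\chi\le2/N$.

In the Hopf case left amenability is necessary, being the case $\chi=\e$. For the converse, note that $\chi$ is a positive injective element of $\Mf$ with $\Gamma(\chi)=\chi\otimes\chi$. So $\Gamma(\chi^{1/2})=\chi^{1/2}\otimes\chi^{1/2}$, and
\[
\la\Phi(a),x\ra=\la a,\chi^{1/2}x\chi^{1/2}\ra
\]
defines a positive algebra homomorphism $\Phi:A\to A$ with $\e\circ\Phi=\chi$. Put $r_j=(\chi+1/j)^{-1/2}$. The contractions $r_j\chi^{1/2}$ tend strongly to the identity. For $t\in A_+$, the functionals $t_j=t(r_j\,\cdot\,r_j)$ therefore satisfy $\Phi(t_j)\to t$ in norm. Hence $\Phi$ maps $\{m\in A_+:\chi(m)=1\}$ onto a dense subset of $S$.

A real functional on $A_h$ dominated by $\|\cdot\|_\chi$ is a self-adjoint $x\in\Mf$ with $-\chi\le x\le\chi$. The elements $r_jxr_j$ are then contractions, and a weak* cluster point $x'$ of them satisfies $x=\chi^{1/2}x'\chi^{1/2}$. By the Hahn--Banach theorem, $\|a\|_\chi\le\|\Phi(a)\|$ for $a\in A_h$. In particular
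\[
\|sm-\chi(s)m\|_\chi\le\|\Phi(s)\Phi(m)-\chi(s)\Phi(m)\| .
\]
Since $\Phi(s)/\chi(s)\in S$, left amenability and the density above make the right side arbitrarily small for finitely many $s$ at once.
\end{proof}

For general F-algebras left amenability is not enough, even for convex module systems on $\Cbb^2$.

\begin{exa}\label{ex flip}
On $A=\ell^1(\Zb_+^2)$ let $(Pb)(i,j)=\frac12(b(i,j)+b(j,i))$, and define the product $a\circ b=a*Pb$. It is associative because $P(b*Pc)=Pb*Pc$, and it makes $A$ an F-algebra. The uniform distributions on the squares $\{0,\dots,N\}^2$ are fixed by $P$, so $A$ is left amenable. Put
\[
\phi_1(a)=\sum_{i,j}2^{-i}a(i,j),\qquad\phi_2(a)=\sum_{i,j}2^{-j}a(i,j),\qquad\chi=\tfrac12(\phi_1+\phi_2).
\]
Then $\phi_k(a\circ b)=\phi_k(a)\chi(b)$ for $k=1,2$. Hence
\[
T_a(z,w)=\tfrac12(z+w)\,(\phi_1(a),\phi_2(a))
\]
is a bounded representation of the algebra $A$ on $\Cbb^2$. Let $\phi(z,w)=z+w$ and $Q=\{(r,1-r):0\le r\le1\}$. For $s\in S$, the map $T_s/\chi(s)$ sends all of $Q$ to a single point of $Q$. This point is $(\frac13,\frac23)$ for $s=\delta_{(1,0)}$, and $(\frac23,\frac13)$ for $s=\delta_{(0,1)}$. By Lemma~\ref{build} we obtain, for each $n$, a convex, jointly continuous module $n$-system on $\Cbb^{n+1}$ with no invariant subspace.
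\end{exa}

\section{Related results and open problems}\label{sec 5}

Problem~1 of \cite{LZ} concerns the relation between $(F_n)$ and $(F_n')$. The implication written there, from $(F_n')$ to $(F_n)$, is immediate from the definitions above, and the substance lies in the converse. By Theorem~\ref{main group} the converse holds for $L^1(G)$, $M(G)$, $A(G)$ and $B(G)$. By Theorem~\ref{main module} it holds for every F-algebra when both properties are restricted to module systems.

Problems~2 and~3 of \cite{LZ} concern the variants $(F_n^A)$ and $(F_n^W)$ of $(F_n)$. In the first, joint continuity is replaced by equicontinuity on compact sets. In the second it is replaced by quasi-equicontinuity on compact sets, meaning that pointwise limits of the maps $T_s$ are continuous there. The problems ask whether these properties follow from the existence of a topological left invariant mean on the space $AP(A)$ of almost periodic functionals, respectively on the space $WAP(A)$ of weakly almost periodic functionals. Both answers are negative.

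\begin{prop}
There is an F-algebra $A$ such that $AP(A)$ and $WAP(A)$ have topological left invariant means, while $(F_n^A)$ and $(F_n^W)$ fail for every $n$.
\end{prop}
\begin{proof}
The algebra of Example~\ref{ex flip} is left amenable, so $A^*$ has such a mean, and we may restrict it. The operators in that example form a bounded family on $\Cbb^{n+1}$. They are therefore equicontinuous and quasi-equicontinuous.
\end{proof}

Two questions about systems that do not come from modules are not settled here. The first is whether \cite[Corollary~4.4]{LZ} is true as stated. Theorem~\ref{main group} confirms it for groups and their duals, and Corollary~\ref{Hopf} proves its version for module systems over all quantum groups.

\begin{problem}
Let $\Gb$ be a locally compact quantum group with $L^1(\Gb)$ left amenable. Must $P_1(L^1(\Gb))$ have $(F_E)$, or even $(F_s)$?
\end{problem}

\begin{problem}
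Is there an F-algebra $A$ for which $P_1(A)$ has $(F_E)$ but not $(F_s)$?
\end{problem}

\end{document}
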